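\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Om}{\Omega}
\newcommand{\pOm}{\partial\Omega}
\newcommand{\om}{\omega}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Carleson measure estimates by the maximum principle]{Carleson measure estimates in Heisenberg groups\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

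\begin{abstract}
We give a short proof of the Carleson measure estimate of Adamowicz and Grysz\'owka for subelliptic harmonic functions with BMO boundary data on NTA domains in $\Hn$. The proof rests on the maximum principle and the interior Harnack inequality. It does not decompose the data, and it uses neither the boundary Harnack principle, nor kernel function estimates, nor a covering argument. We also give short proofs of their $L^2$-bound for the square function and of their characterization of Carleson measures by level sets.
\end{abstract}

\maketitle

\section{Introduction}

Carleson measures relate the gradient of a harmonic function to the oscillation of its boundary values. The model result, due to Fefferman and Stein~\cite{fs}, says that $t|\nabla u|^2\ud x\ud t$ is a Carleson measure in the half-space when $u$ is the Poisson integral of a BMO function. Fabes and Neri~\cite{fn} treated Lipschitz domains. Jerison and Kenig~\cite[Theorem 9.6]{jk} treated nontangentially accessible (NTA) domains, where the Green function replaces $t$ and harmonic measure replaces surface measure; see~\cite{cdmt} for more general Euclidean domains and operators. Adamowicz and Grysz\'owka~\cite{ag} carried the theorem over to the Heisenberg groups $\Hn$, using the boundary theory of Capogna and Garofalo~\cite{cg}. Our aim is a short proof which does not presuppose that theory.

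We state the results in the order in which they are proved; the notation is explained in Section~2. Section~3 deals with the description of Carleson measures by level sets, and is independent of the rest.

\begin{theorem}\label{thm-level}
Let $\Om\subset\Hn$ be a bounded domain, $\sigma$ a doubling measure on $\pOm$, and $\alpha>0$. For a positive Borel measure $\mu$ on $\Om$ the following are equivalent:
\begin{itemize}
\item[(a)] $\mu(B(\xi,r)\cap\Om)\le C_1\sigma(\Delta(\xi,r))$ for all $\xi\in\pOm$ and $r>0$;
\item[(b)] $\mu(\{|u|>\lambda\})\le C_2\,\sigma(\{N_\alpha u>\lambda\})$ for all harmonic $u$ in $\Om$ and all $\lambda>0$.
\end{itemize}
The least $C_1$ and $C_2$ are comparable, with factors depending only on $\alpha$ and the doubling constant.
\end{theorem}

For $n=1$ and a $3$-regular surface measure $\sigma$ this is \cite[Theorem 1.1]{ag}, without the smoothness and ADP assumptions made there.

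Section~4 is devoted to the two main results of~\cite{ag}. In both, $\om=\om^o$ is the harmonic measure with a fixed pole $o\in\Om$, and the NTA constants are normalized as in~\eqref{norm} below. The first result is \cite[Theorem 1.3]{ag}.

\begin{theorem}[Square function estimate]\label{thm-square}
Let $\Om\subset\Hn$ be a bounded NTA domain and $\alpha>0$. If $f\in L^2(\om)$ and $u(x)=\int f\ud\om^x$, then
\[
\|S_\alpha u\|_{L^2(\om)}\le C\|f\|_{L^2(\om)},
\]
where $C$ depends only on $n$, $\alpha$ and the NTA constants.
\end{theorem}

The second one is our principal concern.

\begin{theorem}[Carleson measure estimate]\label{thm-main}
Let $\Om\subset\Hn$ be a bounded NTA domain, $f\in BMO(\pOm)$ and $u(x)=\int f\ud\om^x$. Let $x_0\in\pOm$ and $0<r\le r_0$. Then for every $z\in\Om$ with $d(z,\pOm)\ge r/M$, in particular for $z=A_r(x_0)$ and for $z=o$,
\begin{equation}\label{main}
\int_{B(x_0,r)\cap\Om}|\nabla_Hu(x)|^2\,G(x,z)\ud x\le C\|f\|_*^2\;\om^z(\Delta(x_0,r)),
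\end{equation}
where $C$ depends only on $n$ and the NTA constants.
\end{theorem}

The choice $z=A_r(x_0)$ gives \cite[Theorem 1.4]{ag}, without the requirement that the ball avoid characteristic points. The choice $z=o$ gives the estimate with a fixed pole. In the statement of \cite[Theorem 1.4]{ag} the pole of the harmonic measure is not displayed; in its proof the pole is $A_r(x_0)$, as here. A comment in \cite[Section 5]{ag} suggests that this pole may instead be kept fixed while that of $G$ moves. Read in that way the inequality is false, see Remark~\ref{rem-poles}.

The proof in~\cite{ag}, which follows~\cite{jk}, splits $f$ into a near and a far part. The near part needs the John--Nirenberg theorem for doubling measures. The far part needs the decay of the kernel function on dyadic annuli, a pointwise gradient bound, the boundary Harnack principle, and a bound for $\int G^3/d(\cdot,\pOm)^2$ obtained from a Whitney covering and the Carleson estimate. We use none of these. We work with the single function
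\begin{equation}\label{def-v}
v(z):=\int_{\pOm}f^2\ud\om^z-u(z)^2=\min_{c\in\R}\int_{\pOm}|f-c|^2\ud\om^z .
\end{equation}
It dominates the left-hand side of~\eqref{main}. As a function of the pole $z$, that side is harmonic off the ball, so once it is bounded the maximum principle supplies the harmonic measure on the right (Proposition~\ref{prop-energy}). Thus there is no far part to estimate. The boundedness of $v$ follows from Chebyshev's inequality at a single scale and one more application of the maximum principle (Proposition~\ref{prop-var}). The geometry of $\Om$ enters through three known estimates, stated in Section~2.3. We prove them in the Appendix, so that only basic potential theory is quoted.

The ingredients have classical sources. In the disc, $\sup v^{1/2}$ is the Garsia norm, and its relation to the Green potential of $|\nabla u|^2$ is well known, see \cite[Chapter VI]{ga}. Knese~\cite{kn} used this relation to compare BMO norms on the circle without the John--Nirenberg theorem. The second part of Proposition~\ref{prop-energy} is an instance of the domination principle for potentials. Proposition~\ref{prop-var} is an analogue of the John--Str\"omberg theorem~\cite{st}, and its proof is an analytic form of the stopping time argument for BMO martingales, see~\cite{du}; a John--Nirenberg theorem on harmonic spaces is due to Lyons~\cite{ly}. Our contribution is to combine these ideas into a proof of Theorem~\ref{thm-main}.

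\section{Preliminaries}

\subsection{Heisenberg groups}
We follow the conventions of~\cite{ag}. The group $\Hn=\mathbb{C}^n\times\R$ has homogeneous dimension $Q=2n+2$ and horizontal left-invariant fields $X_i=\partial_{x_i}+2y_i\partial_t$, $Y_i=\partial_{y_i}-2x_i\partial_t$. They define the gradient $\nabla_H$ and the sub-Laplacian $\Delta_H=\sum_i(X_i^2+Y_i^2)$. Solutions of $\Delta_Hu=0$ are smooth and are called \emph{harmonic}. Balls $B(x,r)$ are open and refer to the Kor\'anyi metric $d(x,y)=\|y^{-1}x\|$, where $\|(z,t)\|=(|z|^4+t^2)^{1/4}$. The fundamental solution of $-\Delta_H$ is $\Phi(x,y)=c_nd(x,y)^{2-Q}$, see~\cite{fo}.

\subsection{Geometry of domains}
Let $\Om$ be a bounded domain. For $x\in\Om$ and $\xi\in\pOm$ we write
\[
\delta(x):=d(x,\pOm),\qquad \Delta(\xi,r):=B(\xi,r)\cap\pOm,\qquad I_L(x):=B(x,L\delta(x))\cap\pOm .
\]
A \emph{chain} is a finite sequence in $\Om$ whose consecutive points $p,p'$ satisfy $d(p,p')<\frac16\min\{\delta(p),\delta(p')\}$.

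\begin{defn}\label{def-nta}
The domain $\Om$ is \emph{NTA} if there are $M\ge2$, $r_0>0$ and a function $N$ such that, for all $\xi\in\pOm$, $0<r\le r_0$ and $\Lambda\ge1$:
\begin{enumerate}
\item there is $A_r(\xi)\in\Om$ with $d(A_r(\xi),\xi)\le r$ and $\delta(A_r(\xi))\ge r/M$;
\item there is $a\in\Hn$ with $d(a,\xi)\le r$ and $B(a,r/M)\cap\Om=\emptyset$;
\item any $x,y\in\Om$ with $d(x,y)\le\Lambda\min\{\delta(x),\delta(y)\}$ are joined by a chain of at most $N(\Lambda)$ points.
\end{enumerate}
\end{defn}

Every NTA domain in the sense of~\cite{ag,cg} has these properties: $d$ is comparable to the Carnot--Carath\'eodory metric, and a Harnack chain of balls yields (3) on subdividing geodesics through their centres. Since $\Om$ is bounded, we may enlarge $r_0$ and $M$, keeping the given corkscrew points, so that
\begin{equation}\label{norm}
r_0\ge2\diam\Om\qquad\text{and}\qquad\delta(o)\ge r_0/M .
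\end{equation}
Then (2) holds for all $r>0$, since for $r>r_0$ any $a$ with $d(a,\xi)=r$ will do. In this way $M$ also records the size of $\Om$ and the position of $o$. (In~\cite{ag} these quantities enter implicitly, through the Harnack inequality at scales above $r_0$.) On NTA domains, $c$ and $C$ denote positive constants that depend only on $n$, $M$, $N$ and on parameters shown as subscripts.

\subsection{Harmonic measure and the Green function}
Let $\Om$ be a bounded NTA domain. We quote the following basic facts, see~\cite{blu} and, for the regularity of NTA domains,~\cite{cg}.

\smallskip
\noindent\emph{Maximum principle.} If $D$ is bounded and open, $w\in C^2(D)$, $\Delta_Hw\ge0$, and $\limsup w\le0$ at each point of $\partial D$, then $w\le0$ in $D$.

\smallskip
\noindent\emph{Harnack inequality.} If $h\ge0$ is harmonic in $B(x,2r)$, then $\sup_{B(x,r)}h\le C_n\inf_{B(x,r)}h$.

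\smallskip
\noindent\emph{Dirichlet problem.} There are mutually comparable Borel probability measures $\om^x$, $x\in\Om$, on $\pOm$ such that $x\mapsto\int f\ud\om^x$ is harmonic for $f\in L^1(\om)$, and has the continuous boundary values $f$ if $f\in C(\pOm)$. In particular, for a Borel set $E\subset\pOm$, the function $\om^x(E)$ tends to $1$ at relative interior points of $E$ and to $0$ at points of $\pOm\setminus\overline E$.

\smallskip
\noindent\emph{Green function.} The function $G(x,z)=\Phi(x,z)-\int\Phi(x,\zeta)\ud\om^z(\zeta)$ is nonnegative.

\smallskip
We say that $h\colon\Om\to[0,\infty]$ is \emph{normalized at $x\in\Om$} if it is harmonic in $\Om\setminus\{x\}$ and $h\ge1$ on $B(x,\delta(x)/2)$. Two examples are
\begin{equation}\label{examples}
h(z)=C_n\frac{\om^z(E)}{\om^x(E)}\quad(\text{if }\om^x(E)>0)\qquad\text{and}\qquad h(z)=c_n^{-1}\delta(x)^{Q-2}G(x,z),
\end{equation}
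the first by the Harnack inequality, the second because $G(x,z)\ge c_n(d(x,z)^{2-Q}-\delta(x)^{2-Q})$.

The next three lemmas are proved in the Appendix. They are forms of the Harnack chain estimate, of the boundary decay estimate \cite[Lemma 1]{cg}, and of the upper half of Dahlberg's estimate \cite[Theorem 1]{cg}.

\begin{lem}\label{lem-chain}
There is $\gamma=\gamma(n,M,N)>0$ such that $h(y)\ge ct^{-\gamma}$ whenever $h$ is normalized at $x$, $t\ge1$ and $d(x,y)\le t\min\{\delta(x),\delta(y)\}$.
\end{lem}

\begin{lem}\label{lem-decay}
For each $\theta\in(0,1)$ there is $K=K(\theta,n,M)>1$ with the following property. Let $x\in\Om$ and $B=B(x,K\delta(x))$. If $w\le1$ is harmonic in $B\cap\Om$ and $\limsup w\le0$ at each point of $B\cap\pOm$, then $w(x)\le\theta$.
\end{lem}

\begin{lem}\label{lem-box}
If $h$ is normalized at $x$, $L>1$ and $\delta(z)\ge\delta(x)/M$, then $\om^z(I_L(x))\le C_L\,h(z)$.
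\end{lem}

Let $K_0$ be the constant of Lemma~\ref{lem-decay} for $\theta=1/8$. Taking $w(y)=1-\om^y(I_{K_0}(x))$ we get
\begin{equation}\label{mass}
\om^x(I_{K_0}(x))\ge 7/8\qquad\text{for all }x\in\Om .
\end{equation}
Lemma~\ref{lem-box} and~\eqref{examples} give, for $\delta(z)\ge\delta(x)/M$ and all Borel sets $E\subset\pOm$,
\begin{align}
\om^x(E)\,\om^z(I_L(x))&\le C_L\,\om^z(E),\label{pole}\\
\om^z(I_L(x))&\le C_L\,\delta(x)^{Q-2}G(x,z).\label{green}
\end{align}
By~\eqref{norm}, both estimates hold with $z=o$ for every $x\in\Om$.

\subsection{Maximal function, square function and BMO}
For $\xi\in\pOm$ let $\Gamma_\alpha(\xi):=\{x\in\Om:\xi\in I_{1+\alpha}(x)\}$, and put
\[
N_\alpha u(\xi):=\sup_{\Gamma_\alpha(\xi)}|u|,\qquad S_\alpha u(\xi)^2:=\int_{\Gamma_\alpha(\xi)}|\nabla_Hu(x)|^2\delta(x)^{2-Q}\ud x,
\]
with $\sup\emptyset=0$. A real Borel function $f\in L^1(\om)$ belongs to $BMO(\pOm)$ if
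\[
\|f\|_*:=\sup_\Delta\frac1{\om(\Delta)}\int_\Delta|f-f_\Delta|\ud\om<\infty,
\]
where $\Delta$ runs over all surface balls $\Delta(\xi,r)$ and $f_\Delta$ is the $\om$-mean of $f$ over $\Delta$.

\section{Carleson measures and level sets}

The implication (a)$\Rightarrow$(b) is the usual covering argument. For the converse, the fundamental solution with its pole on the boundary is the only test function needed.

\begin{proof}[Proof of Theorem~\ref{thm-level}]
If $E=\{|u|>\lambda\}$, then $\{N_\alpha u>\lambda\}=\bigcup_{x\in E}I_{1+\alpha}(x)$.

Assume (b), and take $u=d(\cdot,\xi)^{2-Q}$ and $\lambda=r^{2-Q}$. Then $E=B(\xi,r)\cap\Om$, and $I_{1+\alpha}(x)\subset\Delta(\xi,(2+\alpha)r)$ for $x\in E$. Now (a) follows by doubling.

Assume (a). By the $5r$-covering lemma there are countably many disjoint balls $B_i=B(x_i,(1+\alpha)\delta(x_i))$, $x_i\in E$, with $E\subset\bigcup5B_i$. Let $\xi_i\in\pOm$ be nearest to $x_i$. Then $5B_i\subset B(\xi_i,(6+5\alpha)\delta(x_i))$ and $\Delta(\xi_i,\alpha\delta(x_i))\subset B_i$. By (a) and doubling,
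\[
\mu(E)\le\sum_i\mu(5B_i\cap\Om)\lesssim C_1\sum_i\sigma(B_i\cap\pOm)\le C_1\sigma(\{N_\alpha u>\lambda\}).\qedhere
\]
\end{proof}

\section{Square function and Carleson measure estimates}

Both theorems come from the following bound for the Green potential of $|\nabla_Hu|^2$.

\begin{prop}\label{prop-energy}
Let $f\in L^2(\om)$, $u(x)=\int f\ud\om^x$, and let $v$ be given by~\eqref{def-v}. For an open set $U\subset\Om$ put
\[
p_U(z):=2\int_U|\nabla_Hu(x)|^2\,G(x,z)\ud x .
\]
Then $p_U\le v$ in $\Om$. If $h\ge0$ is harmonic in $\Om$ and $v\le h$ in $U$, then $p_U\le h$ in all of $\Om$.
\end{prop}

\begin{proof}
Take $\chi\in C_0^\infty(U)$ with $0\le\chi\le1$, and let $\varphi=2\chi|\nabla_Hu|^2$ and $p(z)=\int\varphi(x)G(x,z)\ud x$. By the formula for $G$, the function $p$ is the smooth function $\int\varphi(x)\Phi(x,\cdot)\ud x$ minus the harmonic extension of its boundary values. Hence $\Delta_Hp=-\varphi$, and $p$ vanishes continuously on $\pOm$. Since $v\ge0$ and $\Delta_Hv=-2|\nabla_Hu|^2\le-\varphi$, the maximum principle gives $p\le v$.

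If $v\le h$ in $U$, it follows that $p\le h$ on $\supp\chi$. In $\Om\setminus\supp\chi$ the function $p$ is harmonic, so $p\le h$ there too, again by the maximum principle. Finally, let $\chi$ increase to $1$ on $U$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-square}}
As in~\cite{ag}, we apply Fubini's theorem. Since~\eqref{green} holds with $z=o$ for all $x$, the cones need not be truncated:
\[
\|S_\alpha u\|_{L^2(\om)}^2=\int_\Om|\nabla_Hu(x)|^2\delta(x)^{2-Q}\om(I_{1+\alpha}(x))\ud x\le C_\alpha\,p_\Om(o)\le C_\alpha\,v(o)\le C_\alpha\|f\|^2_{L^2(\om)}.
\]
This is the assertion. \qed

\subsection{Proof of Theorem~\ref{thm-main}}
We first show that $v$ is bounded if, as seen from each point of $\Om$, the function $f$ is close to a constant with probability $3/4$.

\begin{prop}\label{prop-var}
Let $f\colon\pOm\to\R$ be a Borel function and $\lambda>0$. Suppose that for every $x\in\Om$ there is $c_x\in\R$ with $\om^x(\{|f-c_x|>\lambda\})\le1/4$. Then $\int|f-c_z|^2\ud\om^z\le6\lambda^2$ for every $z\in\Om$.
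\end{prop}

\begin{proof}
Fix $z$ and let $E_k=\{|f-c_z|>(2k+1)\lambda\}$ for $k\ge0$, so that $\om^z(E_k)\le1/4$. On the set $\{|f-c_x|\le\lambda\}$ the function $f$ oscillates by at most $2\lambda$. This set is therefore contained in $E_k$ or disjoint from $E_{k+1}$. Thus, for every $x\in\Om$,
\begin{equation}\label{dich}
\om^x(E_k)\ge3/4\qquad\text{or}\qquad\om^x(E_{k+1})\le1/4 .
\end{equation}
Take a compact $F\subset E_{k+1}$ and a relatively open $O\supset E_k$ with $\om^z(O)<3/4$. Consider
\[
w(x)=3\om^x(F)-\om^x(O)\qquad\text{in}\qquad D=\{x\in\Om:\om^x(O)<3/4\}.
\]
By~\eqref{dich} we have $\om^x(F)\le1/4$ in $D$. Hence $w\le0$ on $\partial D\cap\Om$, where $\om^x(O)=3/4$. A point of $\partial D\cap\pOm$ cannot lie in $O$, since $\om^x(O)\to1$ at points of $O$. So it lies outside $F$, and $\om^x(F)\to0$ there. The maximum principle gives $w(z)\le0$.

By the regularity of $\om^z$ we conclude that $3\om^z(E_{k+1})\le\om^z(E_k)$, and so $\om^z(E_k)\le3^{-k}/4$. As $(2k+3)^2-(2k+1)^2=8(k+1)$,
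\[
\int|f-c_z|^2\ud\om^z\le\lambda^2+\lambda^2\sum_{k\ge0}8(k+1)\,\om^z(E_k)\le\tfrac{11}2\lambda^2.\qedhere
\]
\end{proof}

Now let $f\in BMO(\pOm)$.

\smallskip
\noindent{\sc Step 1.} \emph{We have $f\in L^2(\om)$ and $v\le C\|f\|_*^2$ in $\Om$.}

Given $x\in\Om$, let $\xi\in\pOm$ be nearest to $x$ and let $\Delta=\Delta(\xi,(K_0+1)\delta(x))$. Then $I_{K_0}(x)\subset\Delta\subset I_{K_0+2}(x)$. By~\eqref{mass}, by~\eqref{pole} with $z=o$, and by Chebyshev's inequality,
\[
\om^x(\{|f-f_\Delta|>\lambda\})\le\frac18+C\,\frac{\om(\Delta\cap\{|f-f_\Delta|>\lambda\})}{\om(\Delta)}\le\frac18+\frac{C\|f\|_*}{\lambda}.
\]
So Proposition~\ref{prop-var} applies with any $\lambda>8C\|f\|_*$, and the claim follows from~\eqref{def-v}.

\smallskip
\noindent{\sc Step 2.} \emph{Localization.}

Let $U=B(x_0,r)\cap\Om$ and $\Delta'=\Delta(x_0,(K_0+1)r)$. For $x\in U$ we have $I_{K_0}(x)\subset\Delta'$, so $v(x)\le C\|f\|_*^2\,\om^x(\Delta')$ by Step~1 and~\eqref{mass}. Proposition~\ref{prop-energy} yields
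\begin{equation}\label{allpoles}
p_U(z)\le C\|f\|_*^2\,\om^z(\Delta')\qquad\text{for every }z\in\Om .
\end{equation}
It remains to shrink $\Delta'$ when $\delta(z)\ge r/M$. The point $A=A_{r/(K_0+1)}(x_0)$ satisfies $\delta(A)\le r$, $I_{K_0}(A)\subset\Delta(x_0,r)$ and $\Delta'\subset I_L(A)$ with $L=M(K_0+2)^2$. By~\eqref{mass} and~\eqref{pole},
\[
\tfrac78\,\om^z(\Delta')\le\om^A(\Delta(x_0,r))\,\om^z(I_L(A))\le C\om^z(\Delta(x_0,r)).
\]
Together with~\eqref{allpoles} this proves~\eqref{main}. \qed

\begin{remark}\label{rem-poles}
The two poles in~\eqref{main} cannot be decoupled. With $G(x,A_r(x_0))$ on the left and $\om^o$ on the right, the estimate fails as $r\to0$, for every $\Om$ and every $x_0$.

Indeed, take $a$ as in Definition~\ref{def-nta}(2) for $x_0$ and $r$, and let $u=(r/d(\cdot,a))^{Q-2}$ and $f=u|_{\pOm}$. Then $0\le f\le M^{Q-2}$, so $\|f\|_*\le C$. Since $f\ge2^{2-Q}$ on $\Delta(x_0,r)$,
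\[
\om^o(\Delta(x_0,r))\le2^{Q-2}u(o)\le(2r/\delta(o))^{Q-2}\longrightarrow0 .
\]
On the other hand, $|\nabla_Hu(x)|=(Q-2)r^{Q-2}d(x,a)^{-Q}|\pi(x)-\pi(a)|$, where $\pi$ is the projection onto $\mathbb{C}^n$. Hence $\int_{B'}|\nabla_Hu|^2\ge cr^{Q-2}$ for the ball $B'=B(A_{r/2}(x_0),r/(4M))\subset B(x_0,r)\cap\Om$. By Lemma~\ref{lem-chain} and~\eqref{examples}, $G(x,A_r(x_0))\ge cr^{2-Q}$ for $x\in B'$. So the left-hand side stays above a positive constant.
\end{remark}

\appendix
\section{Three estimates for harmonic functions}

\begin{proof}[Proof of Lemma~\ref{lem-chain}]
Let $\xi\in\pOm$ be nearest to $x$. Pass from $x$ through the points $A_{2^j\delta(x)}(\xi)$, $j=1,2,\dots$, as long as $2^j\delta(x)\le d(x,y)$. The last point $x'$, possibly $x$ itself, has $\delta(x')\ge d(x,y)/(2M)$ and $d(x,x')\le2d(x,y)$. Do the same from $y$, and link $x'$ to $y'$. Each of these at most $1+2\log_2t$ links satisfies Definition~\ref{def-nta}(3) with $\Lambda=10M$. So a chain of at most $C(1+\log t)$ points joins $y$ to $x$.

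Follow this chain from $y$ until it first enters $B(x,\delta(x)/2)$, where $h\ge1$. Every earlier point $p$ has $\delta(p)\le\delta(x)+d(p,x)\le3d(p,x)$. Thus $h$ is harmonic in $B(p,\delta(p)/3)$, and $h(p)\ge h(p')/C_n$ for the next point $p'$. Multiplying these inequalities gives the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-decay}]
Let $\xi\in\pOm$ be nearest to $x$ and put $m(r)=\sup_{B(\xi,r)\cap\Om}w^+$. Suppose that $B(\xi,5r)\subset B$, and take $a$ as in Definition~\ref{def-nta}(2). The function
\[
b(y)=\frac{M^{Q-2}-(r/d(y,a))^{Q-2}}{M^{Q-2}-3^{2-Q}}
\]
is harmonic off $a$, nonnegative on $\overline\Om$, and equal to $1$ on $\partial B(a,3r)\subset B(\xi,5r)$. By the maximum principle, $w\le m(5r)b$ in $B(a,3r)\cap\Om$. On $B(\xi,r)\subset B(a,2r)$ we have $b\le\kappa$ with $\kappa=\kappa(n,M)\in(0,1)$. Thus $m(r)\le\kappa\,m(5r)$. Choose $j$ with $\kappa^j\le\theta$, put $K=1+2\cdot5^j$, and iterate $j$ times starting from $r=2\delta(x)$.
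\end{proof}

The last proof is a version of the box argument of Bass and Burdzy~\cite{bb}, which Aikawa~\cite{ai} used to bound harmonic measure by the Green function. The iteration is close to that of De Silva and Savin~\cite{ds}.

\begin{proof}[Proof of Lemma~\ref{lem-box}]
After a dilation, $\delta(x)=1$. Let $\theta=2^{-\gamma-1}$, let $K$ be the corresponding constant of Lemma~\ref{lem-decay}, and put $R=L+2K+1$. By Lemma~\ref{lem-chain} there is $c_L>0$ such that
\begin{equation}\label{lower}
h(y)\ge c_L\delta(y)^\gamma\qquad\text{for }y\in\Om\text{ with }d(x,y)\le R+2K .
\end{equation}
This settles the case $d(x,z)\le R$, because $\delta(z)\ge1/M$.

The function $w(y)=\om^y(I_L(x))$ vanishes continuously on $\pOm\setminus\overline{B(x,L)}$. Put $b_0=0$ and $b_{k+1}=b_k+2^{-k}/c_L$. We claim that
\begin{equation}\label{induct}
w\le\theta^k+b_kh\qquad\text{in }\Om\cap V_k,\quad\text{where }V_k=\{y:|d(x,y)-R|\le2^{1-k}K\}.
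\end{equation}
Note that the shells $V_k$ decrease and do not meet $\overline{B(x,L)}$. For $k=0$ the claim says $w\le1$. Assume it for $k$, and let $y\in\Om\cap V_{k+1}$. If $\delta(y)\ge2^{-k}$, then $\theta^k\le2^{-k}h(y)/c_L$ by~\eqref{lower}, and so $w(y)\le b_{k+1}h(y)$. If $\delta(y)<2^{-k}$, then $B(y,K\delta(y))\subset V_k$, and Lemma~\ref{lem-decay} applied to $\theta^{-k}(w-b_kh)$ gives $w(y)\le\theta^{k+1}+b_kh(y)$. This proves~\eqref{induct}.

Letting $k\to\infty$ we obtain $w\le2h/c_L$ on $\Om\cap\partial B(x,R)$. By the maximum principle the same bound holds in $\Om\setminus\overline{B(x,R)}$.
\end{proof}

\end{document}
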